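\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title[The Noether problem for cross-ratios]{The Noether problem and its analogue for cross-ratios are not equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

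\begin{abstract}
Let $S$ be a group of permutations of $n \geqslant 5$ variables over a field $k$ of characteristic $\neq 2$. It acts on $L_n = k(x_1, \dots, x_n)$ and on the subfield $K_n$ generated by cross-ratios. The Noether problem concerns the rationality of $L_n^S$, and its analogue for cross-ratios concerns that of $K_n^S$. Tsunogai began the comparison of the two problems, and Reichstein proved that $L_n^S$ is rational over $K_n^S$ exactly when $S$ has an odd orbit. We show that the two problems can have different answers. Over an algebraically closed field we compute the unramified Brauer group of $K_n^S$ for every $S$. It is that of $L_n^S$, with an extra summand $\bbZ/2$ precisely when $S$ has no odd orbit but each bicyclic subgroup of $S$ has one. Consequently, for every even $n \geqslant 10$ there is an $S$ such that $L_n^S$ is rational while $K_n^S$ is not even retract rational. We also construct an example of this kind over $\bbC$ which is invisible to the Brauer group and is detected by unramified cohomology of degree three.
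\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $k$ is a field of characteristic $\neq 2$ and $n \geqslant 5$. We view
\[ L_n = k(x_1, \dots, x_n) \]
as the function field of $(\bbP^1)^n$, on which $\PGL_2$ acts diagonally and the symmetric group $\Sigma_n$ permutes the factors. The \emph{field of cross-ratios}
\[ K_n = L_n^{\PGL_2} \]
is the function field of the moduli space $M_{0,n}$, and $\Sigma_n$ acts faithfully on it.

A subgroup $S \subset \Sigma_n$ thus gives rise to two rationality problems over $k$: the Noether problem, for $L_n^S$, and the Noether problem for cross-ratios, for $K_n^S$. The second has a positive answer, for instance, for $S = \Sigma_n$ over $\bbC$ \cite{bk} and for the transitive subgroups of $\Sigma_5$ over $\bbQ$ \cite{ht}. To compare the two problems, H.~Tsunogai \cite{tsunogai} asked when $L_n^S$ is rational over $K_n^S$. This was settled by Z.~Reichstein; for $n \leqslant 4$ see \cite{nr}. By an \emph{odd orbit} we mean an orbit of odd cardinality in $\{1, \dots, n\}$.

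\begin{theorem}[\cite{reichstein}] \label{thm.reichstein}
$L_n^S$ is rational over $K_n^S$ if and only if $S$ has an odd orbit.
\end{theorem}

If there is an odd orbit, the two fields are therefore stably isomorphic. If there is none, Theorem~\ref{thm.reichstein} rules out one way of passing between the two problems, but it does not tell us whether their answers ever differ. The negative answers for cross-ratios that we know of in the literature are inherited from counterexamples to the Noether problem itself, such as those of Swan \cite{swan} and Saltman \cite{saltman84}. Moreover, for $k$ infinite, retract rationality always passes from $K_n^S$ to $L_n^S$; see Lemma~\ref{lem.retract}. What remains is the opposite direction.

\begin{question} \label{q.main}
Suppose $L_n^S$ is rational over $k$. Must $K_n^S$ be rational, or at least retract rational, over $k$?
\end{question}

We show that the answer is no. Our main theorem determines the unramified Brauer group $\Br_{\nr}(K_n^S)$ for every $S$. A group is called \emph{bicyclic} if it is abelian and generated by at most two elements.

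\begin{theorem} \label{thm.main}
Let $k$ be algebraically closed and $S$ be a subgroup of $\Sigma_n$. Then the restriction map
\[ r \colon \Br_{\nr}(K_n^S) \longrightarrow \Br_{\nr}(L_n^S) \]
is split surjective, and the following conditions are equivalent:
\begin{enumerate}
\item[\rm (a)] $r$ is not injective,
\item[\rm (b)] $\operatorname{Ker}(r) \simeq \bbZ/2$,
\item[\rm (c)] $S$ has no odd orbit, but every bicyclic subgroup of $S$ has an odd orbit.
\end{enumerate}
\end{theorem}

In characteristic $0$ the group $\Br_{\nr}(L_n^S)$ is the Bogomolov multiplier $B_0(S)$, which consists of the classes in $H^2(S, \bbQ/\bbZ)$ vanishing on all bicyclic subgroups \cite{bogomolov}. Thus $\Br_{\nr}(K_n^S)$ is $B_0(S) \oplus \bbZ/2$ if (c) holds, and $B_0(S)$ otherwise. Unlike $B_0(S)$, the new summand already appears for very small groups.

\begin{corollary} \label{cor.main}
Let $k$ be any field of characteristic $\neq 2$.
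\begin{enumerate}
\item[\rm (a)] Every finite group whose Sylow $2$-subgroup is not bicyclic is isomorphic to a subgroup $S$ of some $\Sigma_n$ such that $K_n^S$ is not retract rational over $k$.
\item[\rm (b)] For every even $n \geqslant 10$ there is a dihedral subgroup $S \subset \Sigma_n$ of order $8$ such that $L_n^S$ is rational over $k$ and $K_n^S$ is not retract rational over $k$.
\item[\rm (c)] The conclusion of {\rm (b)} also holds for a transitive subgroup $S \subset \Sigma_{14}$ of order $56$.
\end{enumerate}
\end{corollary}

One might hope that condition (c) of Theorem~\ref{thm.main} accounts for all negative answers to Question~\ref{q.main}. Our second theorem shows that it does not.

\begin{theorem} \label{thm.h3}
Let $k = \bbC$. There exist $n$ and a $2$-group $S \subset \Sigma_n$ such that $L_n^S$ is rational and $\Br_{\nr}(K_n^S) = 0$, but $H^3_{\nr}(K_n^S, \bbZ/2) \neq 0$. In particular, $K_n^S$ is not retract rational.
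\end{theorem}

Besides \cite{reichstein}, the closest earlier results are those of Florence--Reichstein \cite{fr} and Hassett--Tschinkel--Zhang \cite{htz}, who found twisted forms of $\overline{M}_{0,n}$ that are not retract rational over their (non-closed) fields of definition. Such forms occur as fibers of $(M_{0,n} \times \bbA^n)/S \to \bbA^n/S$. Question~\ref{q.main} is about the total space, which can be rational regardless, as it is for $S = \Sigma_n$ over $\bbC$. The use of bicyclic subgroups to test ramification is due to Bogomolov \cite{bogomolov}. It was carried over to multiplicative invariants by Saltman \cite{saltman90}, and to general quotients by finite groups by Kresch--Tschinkel \cite{kt}. Our dihedral example is close in spirit to the treatment of the Artin--Mumford example by Colliot-Th\'el\`ene--Ojanguren \cite{cto}. Theorem~\ref{thm.h3} is a counterpart to Peyre's theorem \cite{peyre} on the Noether problem. Its proof uses Steenrod operations to show that a class survives at the generic point, as in Tezuka--Yagita \cite{ty}.

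Two things are left undecided. We do not know whether $K_n^S$ can be stably rational without being rational. Also, $\Br_{\nr}$ gives no obstruction for the alternating groups, whose Noether problem was recently solved by Scavia, Tschinkel and Zhang \cite{stz}.

Sections~\ref{sect.algebra} and \ref{sect.unramified} are preparatory. We prove Theorem~\ref{thm.main} in Section~\ref{sect.main}, Corollary~\ref{cor.main} in Section~\ref{sect.examples}, and Theorem~\ref{thm.h3} in Sections~\ref{sect.h3} and \ref{sect.conclusion}.

\section{The quaternion algebra of a permutation group}
\label{sect.algebra}

Set $X = (\bbP^1)^n$ and $G = \PGL_2 \times S$. Since $n \geqslant 5$, the $G$-action on $X$ is generically free. Hence some dense open subset $X_0 \subset X$ is a $G$-torsor over a variety with function field $K_n^S$. The generic fiber of this torsor amounts to a pair $(t_S, \tau_S)$ of torsors over $K_n^S$. Here $t_S$ is a $\PGL_2$-torsor with function field $L_n^S$, and $\tau_S = \Spec(K_n)$ is an $S$-torsor.

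Let $A_S$ be the quaternion algebra over $K_n^S$ corresponding to $t_S$. Its conic $C_S$ is the twist of $\bbP^1$ by $t_S$. For a field $F$ containing $K_n^S$, the torsor $\tau_S$ gives a homomorphism
\[ \rho_F \colon \Gal(F) \longrightarrow S \]
from the absolute Galois group of $F$, well defined up to conjugacy.

\begin{lemma} \label{lem.algebra}
{\rm (a)} $A_S$ is split if and only if $S$ has an odd orbit.

\smallskip
{\rm (b)} If the image of $\rho_F$ fixes a point of $\{1, \dots, n\}$, then $F$ splits $A_S$.

\smallskip
{\rm (c)} The kernel of $\Br(K_n^S) \to \Br(L_n^S)$ is generated by $[A_S]$.
\end{lemma}

\begin{proof}
(a) By \cite[Proposition 3]{reichstein}, $t_S$ is trivial if and only if $L_n^S$ is rational over $K_n^S$. Now apply Theorem~\ref{thm.reichstein}.

(b) Let $S_i \subset S$ be the stabilizer of the fixed point $i$. By assumption $K_n^{S_i}$ embeds in $F$ over $K_n^S$. The $i$th projection $X_0 \to \bbP^1$ is $\PGL_2$-equivariant and $S_i$-invariant, so it defines a $K_n^{S_i}$-point of $C_S$.

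(c) The conic $C_S$ is the quotient of $t_S$ by a Borel subgroup of $\PGL_2$. This subgroup is a rational variety, and its torsors over fields are trivial. Hence $L_n^S$ is rational over the function field $K_n^S(C_S)$, and the kernel in question is that of $\Br(K_n^S) \to \Br(K_n^S(C_S))$. By the theorem of Witt and Amitsur \cite[Theorem 5.4.1]{gs}, it is generated by $[A_S]$.
\end{proof}

We will repeatedly use the fact that a permutation group has an odd orbit if and only if its Sylow $2$-subgroup has a fixed point.

\section{Generalities on unramified cohomology}
\label{sect.unramified}

Suppose $k$ is algebraically closed and $F/k$ is a finitely generated field extension. A class in $\Br(F)$ or $H^d(F, \bbZ/2)$ is \emph{unramified} if its residue vanishes at every rank one discrete valuation of $F$ that is trivial on $k$. In positive characteristic we only consider Brauer classes of order prime to the characteristic. Write $H_{\nr}(F)$ for either $\Br_{\nr}(F)$ or $H^d_{\nr}(F, \bbZ/2)$, where $d \geqslant 1$. We will use the following standard facts; see \cite{ct, merkurjev, saltman84}.

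\begin{itemize}
\item An inclusion $F \subset F'$ over $k$ induces a map $H_{\nr}(F) \to H_{\nr}(F')$.
\item This map is an isomorphism if $F'$ is rational over $F$.
\item If $F$ is retract rational over $k$, then $H_{\nr}(F) = 0$.
\end{itemize}

We will also use the no-name lemma: if $S$ acts faithfully on a field $E \supset k$ by $k$-automorphisms and $k$-linearly on the span of variables $y_1, \dots, y_m$, then $E(y_1, \dots, y_m)^S$ is rational over $E^S$.

\begin{lemma} \label{lem.retract}
{\rm (a)} If $k$ is algebraically closed, then $H_{\nr}(K_n^S) \to H_{\nr}(L_n^S)$ is split surjective.

\smallskip
{\rm (b)} If $k$ is infinite and $K_n^S$ is retract rational over $k$, then so is $L_n^S$.
\end{lemma}

\begin{proof}
Let $S$ permute a second set of variables $y = (y_1, \dots, y_n)$, and consider the tower
\begin{equation} \label{e.tower}
k(y)^S \; \subset \; K_n(y)^S \; \subset \; L_n(y)^S .
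\end{equation}
By the no-name lemma the middle field is rational over $K_n^S$, and the top field is rational over both $L_n^S$ and $k(y)^S$.

(a) Applying $H_{\nr}$ to \eqref{e.tower}, we obtain maps
\[ H_{\nr}(k(y)^S) \longrightarrow H_{\nr}(K_n^S) \longrightarrow H_{\nr}(L_n^S). \]
The second is the restriction map, and the composition is an isomorphism.

(b) The tower corresponds to dominant rational maps $V \times \bbA^n \dashrightarrow V' \dashrightarrow V$ whose composition is the projection. The variety $V'$ is retract rational. After shrinking it, we may assume that it is a retract of an open subset of an affine space and that $V' \to V$ is a morphism. Restricting the first map to $V \times \{c\}$, for a general $c \in \bbA^n(k)$, gives a rational section of $V' \to V$. Thus $k(V) = k(y)^S \simeq L_n^S$ is retract rational.
\end{proof}

Next let $F$ be a complete discretely valued field containing the algebraically closed field $k$, on which the valuation is trivial. Let $I \subset \Gal(F)$ be the inertia group. We view the residue of a quaternion $F$-algebra as a character $\Gal(F)/I \to \bbZ/2$.

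\begin{lemma} \label{lem.local}
Let $\sigma \in \Gal(F)$, and let $D$ be the closed subgroup generated by $\sigma$ and $I$.

\smallskip
{\rm (a)} A Sylow $2$-subgroup $D_2$ of $D$ is abelian and topologically generated by two elements. If $\operatorname{char}(k) = 0$, then $I$ is central in $\Gal(F)$ and $D$ is abelian.

\smallskip
{\rm (b)} Let $A$ be a quaternion $F$-algebra whose residue is non-zero on $\sigma$. Then $A$ is split neither by the fixed field of $D$ nor by that of $D_2$.
\end{lemma}

\begin{proof}
(a) The wild inertia group has odd order, and it is trivial in characteristic $0$. The tame inertia group is procyclic, and $\Gal(F)$ acts on it through its action on roots of unity, that is, trivially. Thus the image of $D$ in the tame quotient of $\Gal(F)$ is abelian and topologically generated by two elements. The group $D_2$ embeds in this image.

(b) The fixed field of $D$ is an unramified extension of $F$ over which the residue of $A$ is still non-zero. So it does not split $A$. The fixed field of $D_2$ is a union of odd degree extensions of it, and so does not split $A$ either.
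\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.main}

In this section $k$ is algebraically closed. The map $r$ is split surjective by Lemma~\ref{lem.retract}(a). By Lemma~\ref{lem.algebra}(c), its kernel is $\bbZ/2$ if $A_S$ is non-split and unramified, and is trivial otherwise. By Lemma~\ref{lem.algebra}(a), $A_S$ is non-split exactly when $S$ has no odd orbit. Theorem~\ref{thm.main} is therefore a consequence of the following proposition.

\begin{proposition} \label{prop.unramified}
The following conditions on $S \subset \Sigma_n$ are equivalent:

\smallskip
{\rm (i)} $[A_S]$ is unramified,

\smallskip
{\rm (ii)} $A_S$ is split by every extension of $K_n^S$ that is rational over $k$,

\smallskip
{\rm (iii)} every bicyclic subgroup of $S$ has an odd orbit.
\end{proposition}

\begin{proof}
(i) $\Longrightarrow$ (ii): A rational extension of $k$ has trivial unramified Brauer group.

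\smallskip
(ii) $\Longrightarrow$ (iii): Suppose (iii) fails. Passing to a Sylow subgroup, we find a bicyclic $2$-group $B \subset S$ without fixed points. Let $m \geqslant 2$ be its exponent, let $s, t$ be independent variables, and put
\[ F_0 = k(s, t), \qquad F_1 = k(s^{1/m}, t^{1/m}). \]
A surjection $\Gal(F_1/F_0) = (\bbZ/m)^2 \to B$ defines an $S$-torsor over $F_0$, and hence an \'etale $F_0$-algebra $E$ of degree $n$. Each factor of $E$ is a subfield of $F_1$, and none of them equals $F_0$, because $B$ has no fixed points. As $F_1/F_0$ is an abelian $2$-extension, each factor contains one of $\sqrt{s}$, $\sqrt{t}$, $\sqrt{st}$. Since $-1$ is a square, each factor splits the quaternion division algebra $Q = (s, t)$ over $F_0$.

Together, $Q$ and the above $S$-torsor form a $G$-torsor $T$ over $F_0$. Let $C$ be the conic of $Q$. The twist of $X$ by $T$ is the Weil restriction
\[ (T \times X)/G \; \simeq \; R_{E/F_0}(C_E) \; \simeq \; R_{E/F_0}(\bbP^1_E). \]
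It contains $R_{E/F_0}(\bbA^1_E) \simeq \bbA^n_{F_0}$ as a dense open subset. Its function field $F$ is thus rational over $F_0$, and hence over $k$.

The $G$-torsor $T \times X_0 \to (T \times X_0)/G$ maps equivariantly to both $X_0$ and $T$. The first map is dominant and gives an embedding $K_n^S \subset F$. Comparing the two maps, we see that
\[ A_S \otimes_{K_n^S} F \; \simeq \; Q \otimes_{F_0} F . \]
The algebra on the right is non-split, since $F/F_0$ is rational. So (ii) fails.

\smallskip
(iii) $\Longrightarrow$ (i): Suppose $A_S$ has a non-zero residue at a discrete valuation of $K_n^S$ that is trivial on $k$. Let $F$ be the completion, and choose $\sigma \in \Gal(F)$ on which the residue is non-zero. Let $D_2$ be as in Lemma~\ref{lem.local}, and let $F'$ be its fixed field. By part (a) of that lemma, $\rho_F(D_2)$ is a bicyclic $2$-subgroup of $S$. By (iii) it has a fixed point, so $F'$ splits $A_S$ by Lemma~\ref{lem.algebra}(b). This contradicts Lemma~\ref{lem.local}(b).
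\end{proof}

\section{Proof of Corollary~\ref{cor.main} and further examples}
\label{sect.examples}

In this section $k$ is any field of characteristic $\neq 2$. The formation of $K_n^S$ commutes with passing to the algebraic closure of $k$, and retract rationality is preserved in this passage. By Theorem~\ref{thm.main}, $K_n^S$ is therefore not retract rational over $k$ whenever
\begin{equation} \label{e.condition}
\begin{gathered}
\text{all orbits of $S$ are even, and}\\
\text{every bicyclic $2$-subgroup of $S$ has a fixed point.}
\end{gathered}
\end{equation}
Note that \eqref{e.condition} is a restatement of condition (c) of that theorem.

\begin{proof}[Proof of Corollary~\ref{cor.main}]
(a) Let the given group $S$ act on the disjoint union of the sets $S/B$, where $B$ ranges over its bicyclic $2$-subgroups. The action is faithful, since $B = \{1\}$ occurs. No $B$ is a Sylow $2$-subgroup, so all orbits are even. Each $B$ fixes a point of $S/B$. Thus \eqref{e.condition} holds.

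\smallskip
(b) Let $S$ be the symmetry group of a square, and let $B_1, B_2, B_3$ be its three subgroups of index $2$. Let $S$ act on the disjoint union of the four vertices, $S/B_1$, $S/B_2$, and $(n-8)/2$ copies of $S/B_3$. Every abelian subgroup of $S$ lies in some $B_i$, so \eqref{e.condition} holds.

Let $x_1, \dots, x_4$ be the variables attached to the vertices, in cyclic order. The invariants of the transpositions $(1\,3)$ and $(2\,4)$ are generated by the two pairs $(x_1 + x_3, x_1x_3)$ and $(x_2 + x_4, x_2x_4)$. The remaining elements of $S$ interchange these pairs. This is a linear action of $\bbZ/2$, so $k(x_1, \dots, x_4)^S$ is rational over $k$. By the no-name lemma, so is $L_n^S$.

\smallskip
(c) Let $S = \bbF_8 \rtimes \bbF_8^*$ act on the $14$ affine planes in $\bbF_8 \simeq (\bbF_2)^3$. This action is faithful and transitive. A bicyclic $2$-subgroup of $S$ consists of translations by vectors from some linear plane, and it fixes that plane. So \eqref{e.condition} holds.

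It remains to show that $L_{14}^S$ is rational. Let $\sigma$ generate $\bbF_8^*$, and let $W_i = \sigma^i W_0$, for $i \in \bbZ/7$, be the linear planes. Write $x_i$ and $x_i'$ for the variables attached to $W_i$ and to its complement, and set
\[ u_i = x_i + x_i', \qquad v_i = x_i - x_i'. \]
The translation group $\bbF_8$ fixes $u_i$ and multiplies $v_i$ by the character with kernel $W_i$. Identify the group of Laurent monomials in the $v_i$ with the group ring $\bbZ[\langle \sigma \rangle]$. The translation invariant monomials form a maximal ideal $J$ of index $8$. Replacing $\sigma$ by $\sigma^{-1}$ if necessary, we have $J = (2, \, 1 + \sigma + \sigma^3)$.

Consider $\theta = 1 + \sigma - \sigma^3 \in J$. We have $\theta(1) = 1$. For a primitive seventh root of unity $\zeta \in \bbC$,
\[ |\theta(\zeta)|^2 = 4 + 2(\zeta + \zeta^{-1}) = 2\,|1 + \zeta|^2 . \]
The product of $1 + \zeta$ over all six such $\zeta$ is $1$. So the ideal $(\theta)$ has index $8$, and $J = (\theta)$. This means that the translation invariants of $L_{14}$ are generated by the $u_i$ and the elements $w_i = v_i v_{i+1}/v_{i+3}$. Both sets of generators are permuted cyclically by $\sigma$. By the no-name lemma, $L_{14}^S$ is rational over $k(u_0, \dots, u_6)^{\langle \sigma \rangle}$. The latter is rational over $k$, because the Noether problem for $\bbZ/7$ has a positive answer over every field \cite[\S 7]{lenstra}.
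\end{proof}

\begin{example}
Condition \eqref{e.condition} can hold for a simple primitive group. The Janko group $J_1$ acts primitively on $266$ points, with stabilizer $\operatorname{PSL}_2(\bbF_{11})$. Its Sylow $2$-subgroup is $(\bbZ/2)^3$, and the normalizer of the latter permutes its seven subgroups of order $4$ transitively. Every bicyclic $2$-subgroup is therefore conjugate to a subgroup of the stabilizer. Hence $K_{266}^{J_1}$ is not retract rational.
\end{example}

\begin{example}
Let $k$ be algebraically closed and $\Gamma$ be a finite simple graph with $e \geqslant 3$ edges. A set $V$ of vertices acts on the $n = 2e$ oriented edges by reversing those with exactly one end in $V$. These permutations form an elementary abelian $2$-group $S$, all of whose orbits have two elements. The action of $S$ on the span of the variables is diagonalizable, so $L_n^S$ is rational.

A pair $(V_1, V_2)$ of vertex sets is the same thing as a map from the vertices to $(\bbZ/2)^2$. The subgroup it generates has no fixed point if and only if this map is a proper coloring. By Theorem~\ref{thm.main},
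\[ \Br_{\nr}(K_n^S) = 0 \quad \Longleftrightarrow \quad \text{$\Gamma$ is $4$-colorable.} \]
\end{example}

Parts (a) and (b) of Corollary~\ref{cor.main} go as far as condition \eqref{e.condition} allows. It obviously fails if the Sylow $2$-subgroup of $S$ is bicyclic, and the degrees in which it can hold are as follows.

\begin{proposition}
If $S \subset \Sigma_n$ satisfies \eqref{e.condition}, then $n$ is even and $n \geqslant 10$.
\end{proposition}

\begin{proof}
Clearly $n$ is even, and we may assume that $S$ is a $2$-group. Suppose $n \leqslant 8$. We will find commuting elements $g, z \in S$ with no common fixed point.

The elements having a fixed point in a given orbit lie in a proper subgroup, because maximal subgroups of $S$ are normal. A group is never a union of two proper subgroups. So for any two orbits, some $g \in S$ has no fixed point in either. This leaves the orbit lengths $(2,2,2)$, $(2,2,4)$ and $(2,2,2,2)$.

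In the first two cases, choose $g$ without fixed points in the first two orbits. Choose $z$ so that it induces a non-trivial central element of the group induced on the third orbit. Then $z$ is central in $S$ and has no fixed point in that orbit.

In the last case $S$ is abelian. On average an element acts non-trivially on two orbits, and the identity does so on none. So some $g$ acts non-trivially on at least three orbits, and we choose $z$ acting non-trivially on the fourth.
\end{proof}

\section{An unramified class of degree three}
\label{sect.h3}

From now on $k = \bbC$, and all cohomology has coefficients in $\bbZ/2$. Let
\[ N = (\bbZ/4)^9, \qquad S = N \rtimes \bbZ/2, \]
where $\bbZ/2$ acts by inversion, and let $\chi \colon S \to \bbZ/2$ be the projection. The centralizer of an element $h \in S \setminus N$ is the normal subgroup $Z(h) = \langle 2N, h \rangle$. We embed $S$ in $\Sigma_n$ through its action on
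\begin{equation} \label{e.set}
\{1, \dots, n\} \; = \; S \; \sqcup \bigsqcup_{h \in S \setminus N} S/Z(h).
\end{equation}

\begin{lemma} \label{lem.rational}
$L_n^S$ is rational over $\bbC$, and $\Br_{\nr}(K_n^S) = 0$.
\end{lemma}

\begin{proof}
Let $W$ be the $18$-dimensional representation of $S$ with coordinates $u_j, v_j$, where $1 \leqslant j \leqslant 9$, defined as follows. The $j$th generator of $N$ multiplies $u_j$ by $\sqrt{-1}$ and $v_j$ by $-\sqrt{-1}$, and fixes the other coordinates. The generator of $\bbZ/2$ interchanges $u_j$ and $v_j$ for all $j$. The field $\bbC(W)^N$ is generated by the elements
\[ u_jv_j \quad \text{and} \quad \frac{u_j^2 - v_j^2}{u_j^2 + v_j^2}, \]
on which $\bbZ/2$ acts by signs. Hence $\bbC(W)^S$ is rational. Now $W$ is faithful and multiplicity-free, so it is a direct summand of the regular representation. By the no-name lemma $L_n^S$ is rational.

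An element of order $4$ in $N$ has no fixed point in \eqref{e.set}. Thus condition (c) of Theorem~\ref{thm.main} fails, and $\Br_{\nr}(K_n^S) \simeq \Br_{\nr}(L_n^S) = 0$.
\end{proof}

Via $\tau_S$ we regard $\chi$ as an element of $H^1(K_n^S)$. Define
\[ \xi = [A_S] \cup \chi \; \in \; H^3(K_n^S). \]

\begin{lemma} \label{lem.xi}
The class $\xi$ is unramified.
\end{lemma}

\begin{proof}
Let $F$ be the completion of $K_n^S$ at a discrete valuation trivial on $\bbC$, and let $I \subset \Gal(F)$ be the inertia group. If $\chi$ vanishes on $\Gal(F)$, there is nothing to prove.

Suppose $\chi$ does not vanish on $I$. Then $\rho_F(I)$ contains an element $h \notin N$. Since $I$ is central, the image of $\rho_F$ lies in $Z(h)$, which fixes a point of \eqref{e.set}. By Lemma~\ref{lem.algebra}(b), $F$ splits $A_S$, so $\xi_F = 0$.

In the remaining case $\chi$ is a non-zero unramified character of $\Gal(F)$. It suffices to show that the residue $\psi$ of $A_S$ vanishes. Let $\sigma \in \Gal(F)$ satisfy $\chi(\sigma) \neq 0$, and let $D$ be as in Lemma~\ref{lem.local}. Since $D$ is abelian, $\rho_F(D)$ lies in $Z(\rho_F(\sigma))$. So the fixed field of $D$ splits $A_S$, and Lemma~\ref{lem.local}(b) gives $\psi(\sigma) = 0$. The elements $\sigma$ with $\chi(\sigma) \neq 0$ generate $\Gal(F)$. Hence $\psi = 0$.
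\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.h3}}
\label{sect.conclusion}

In view of Lemmas~\ref{lem.rational} and \ref{lem.xi}, it remains to show that $\xi \neq 0$. We use the following known criterion; compare \cite{ty}.

\begin{lemma} \label{lem.steenrod}
Let $U$ be a smooth irreducible complex variety, and suppose that $\alpha \in H^3(U(\bbC))$ maps to zero in $H^3(\bbC(U))$. Then $\Sq^3 \Sq^1(\alpha) = 0$.
\end{lemma}

\begin{proof}
We identify singular and \'etale cohomology. The Beilinson--Lichtenbaum isomorphism in weight two \cite{voevodsky} yields an exact sequence
\[ H^{3,2}(U) \longrightarrow H^3_{\text{\rm \'et}}(U) \longrightarrow H^0(U, \mathcal{H}^3), \]
where $H^{3,2}$ is motivic cohomology and $\mathcal{H}^3$ is the Zariski sheaf associated to $H^3_{\text{\rm \'et}}$. By \cite{bo} the last group embeds in $H^3(\bbC(U))$. So $\alpha$ lifts to $H^{3,2}(U)$. The Bockstein of this lift lies in $H^{4,2}(U) = \operatorname{CH}^2(U)/2$, and its cycle class is $\Sq^1(\alpha)$. Finally, $\Sq^3$ vanishes on cycle classes \cite{ah}.
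\end{proof}

Let $Y$ be the homotopy quotient of $X(\bbC)$ by $G(\bbC)$. It fibers over $\mathcal{B} \times BS$, where $\mathcal{B} = B\PGL_2(\bbC)$, and the fiber is a product of $n$ two-spheres. Since $\PGL_2(\bbC)$ has maximal compact subgroup $\operatorname{SO}(3)$,
\[ H^*(\mathcal{B}) = \bbF_2[w_2, w_3], \qquad \Sq^1(w_2) = w_3 . \]
The class $w_2$ is the obstruction to lifting a $\PGL_2$-bundle to $\operatorname{SL}_2$.

\begin{lemma} \label{lem.reduction}
If $\xi = 0$, then $\Sq^3 \Sq^1(w_2 \chi) = 0$ in $H^7(Y)$.
\end{lemma}

\begin{proof}
By \cite[Remark 1.4]{totaro} there is a representation of $G$ with an open subset $V_0$ whose complement has codimension $\geqslant 5$, such that $V_0$ is a $G$-torsor over a quasi-projective variety. Then $U = (X \times V_0)/G$ is a smooth variety. The natural map $U(\bbC) \to Y$ has the $8$-connected homotopy fiber $V_0(\bbC)$, so $H^7(Y) \to H^7(U(\bbC))$ is injective.

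The field $\bbC(U)$ contains $K_n^S$, and the generic fiber of the $G$-torsor $X \times V_0 \to U$ is obtained from $(t_S, \tau_S)$ by base change. Thus $w_2\chi \in H^3(U(\bbC))$ restricts to the image of $\xi$ in $H^3(\bbC(U))$. Now apply Lemma~\ref{lem.steenrod}.
\end{proof}

We will show that $\Sq^3 \Sq^1(w_2 \chi)$ is non-zero by restricting from $BS$ to a suitable manifold. Let $M$ be the mapping torus of the map $-1$ on the real torus $\mathbb{R}^9/\bbZ^9$. This is a closed $10$-manifold with fundamental group $\bbZ^9 \rtimes \bbZ$. The evident surjection $\pi_1(M) \to S$ gives a map $M \to BS$.

Put $\overline{S} = S/2N = (\bbZ/2)^9 \times \bbZ/2$, and let $a_1, \dots, a_9, \chi$ be the coordinate basis of $H^1(\overline{S})$. We use the same letters for the pullbacks of these classes to $M$. In $H^*(M)$ we have
\begin{equation} \label{e.relations}
\chi^2 = 0, \qquad a_1 \cdots a_9 \, \chi \neq 0, \qquad x^2 = x\chi \; \text{ for all } x \in H^1(\overline{S}).
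\end{equation}
The first relation holds because $\chi$ is pulled back from the circle. The second holds because $\chi$ is Poincar\'e dual to the fiber $\mathbb{R}^9/\bbZ^9$, on which $a_1 \cdots a_9$ is the top class. The third is additive in $x$ and obvious for $x = \chi$. For $x = a_j$ it holds already in $H^2(S)$. Indeed, $(a_j, \chi) \colon S \to (\bbZ/2)^2$ lifts to the central extension $\bbZ/4 \rtimes \bbZ/2$, whose class is $a_j^2 + a_j\chi$.

For a subset $\Lambda \subset \{1, \dots, n\}$, let $S_\Lambda \subset S$ be its setwise stabilizer and $M_\Lambda \to M$ be the corresponding connected covering.

\begin{lemma} \label{lem.triple}
If $1 \leqslant |\Lambda| \leqslant 3$, then every product of three elements of $H^1(\overline{S})$ vanishes in $H^3(M_\Lambda)$.
\end{lemma}

\begin{proof}
The stabilizer of a point of \eqref{e.set} has image of order $\leqslant 2$ in $\overline{S}$. The $2$-group $S_\Lambda$ has an orbit of length $\leqslant 2$ in $\Lambda$, so its image in $\overline{S}$ has order $\leqslant 4$. Hence the image of $H^1(\overline{S})$ in $H^1(M_\Lambda)$ has dimension $\leqslant 2$.

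If $\chi$ vanishes on $M_\Lambda$, then by \eqref{e.relations} every element of this image has square zero, and the lemma follows. Otherwise the image is spanned by $\chi$ and one more class $x$. By \eqref{e.relations}, $x^3 = x^2\chi = x\chi^2 = 0$ and $\chi^3 = 0$.
\end{proof}

Let $Y_M \to \mathcal{B} \times M$ be the pullback of the fibration $Y \to \mathcal{B} \times BS$, and put
\[ R = H^*(\mathcal{B} \times M) = \bbF_2[w_2, w_3] \otimes H^*(M). \]

\begin{lemma} \label{lem.kernel}
If $\beta \in R$ has degree $7$ and maps to zero in $H^7(Y_M)$, then $a_1 \cdots a_9 \, \beta = 0$.
\end{lemma}

\begin{proof}
Consider the Serre spectral sequence of $Y_M \to \mathcal{B} \times M$, which is a spectral sequence of $R$-modules. The fiber has no odd cohomology, and its cohomology in degree $2j$ is the permutation module on the $j$-element subsets of $\{1, \dots, n\}$. By Shapiro's lemma,
\[ E_2^{*, 2j} = \bigoplus_{\Lambda} H^*(\mathcal{B} \times M_\Lambda), \]
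where $\Lambda$ runs over representatives of the $S$-orbits of $j$-element subsets, and $R$ acts by pullback. By Lemma~\ref{lem.triple}, each of the classes
\[ e_1 = a_1a_2a_3, \qquad e_2 = a_4a_5a_6, \qquad e_3 = a_7a_8a_9 \]
annihilates rows $2$, $4$ and $6$ of $E_2$, and hence of every later page.

Let $J_j$ be the kernel of the surjection $R = E_2^{*,0} \to E_{2j+2}^{*,0}$. Then $J_0 = 0$, and $J_j/J_{j-1}$ is the image of the differential $d_{2j+1}$ coming from row $2j$. Consequently $e_j J_j \subset J_{j-1}$ for $j = 1, 2, 3$, and so $e_1e_2e_3 \, J_3 = 0$. No differential $d_i$ with $i > 7$ reaches $E_i^{7,0}$. Therefore $\beta \in J_3$.
\end{proof}

We can now finish the proof. Since $\chi^2 = 0$ on $M$, the Cartan formula gives
\[ \Sq^3 \Sq^1(w_2\chi) = \Sq^3(w_3\chi) = w_3^2 \chi \quad \text{in $R$.} \]
Assume that $\xi = 0$. By Lemma~\ref{lem.reduction}, $w_3^2\chi$ maps to zero in $H^7(Y_M)$. By Lemma~\ref{lem.kernel}, $w_3^2 \otimes a_1 \cdots a_9 \chi = 0$ in $R$. This contradicts \eqref{e.relations}. Hence $\xi$ is a non-zero element of $H^3_{\nr}(K_n^S, \bbZ/2)$, and Theorem~\ref{thm.h3} is proved.
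\qed

\begin{thebibliography}{99}

\bibitem{ah} M.~F.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem{bo} S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 181--201.

\bibitem{bogomolov} F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem{bk} F.~A.~Bogomolov and P.~I.~Katsylo, \emph{Rationality of some quotient varieties}, Mat. Sb. \textbf{126} (1985), 584--589.

\bibitem{ct} J.-L.~Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 1--64.

\bibitem{cto} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

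\bibitem{fr} M.~Florence and Z.~Reichstein, \emph{The rationality problem for forms of $\overline{M}_{0,n}$}, Bull. Lond. Math. Soc. \textbf{50} (2018), 148--158.

\bibitem{gs} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge Univ. Press, 2006.

\bibitem{ht} K.~Hashimoto and H.~Tsunogai, \emph{Generic polynomials over $\bbQ$ with two parameters for the transitive groups of degree five}, Proc. Japan Acad. Ser. A \textbf{79} (2003), 142--145.

\bibitem{htz} B.~Hassett, Yu.~Tschinkel and Z.~Zhang, \emph{Rationality of forms of $\overline{\mathcal{M}}_{0,n}$}, arXiv:2402.03062.

\bibitem{kt} A.~Kresch and Yu.~Tschinkel, \emph{Unramified Brauer group of quotient spaces by finite groups}, J. Algebra \textbf{664} (2025).

\bibitem{lenstra} H.~W.~Lenstra, Jr., \emph{Rational functions invariant under a finite abelian group}, Invent. Math. \textbf{25} (1974), 299--325.

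\bibitem{merkurjev} A.~S.~Merkurjev, \emph{Invariants of algebraic groups and retract rationality of classifying spaces}, Proc. Sympos. Pure Math. \textbf{94}, Amer. Math. Soc., 2017.

\bibitem{nr} T.-T.~Nghiem and Z.~Reichstein, \emph{On a rationality problem for fields of cross-ratios II}, arXiv:2007.05818.

\bibitem{peyre} E.~Peyre, \emph{Unramified cohomology of degree $3$ and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225.

\bibitem{reichstein} Z.~Reichstein, \emph{On a rationality problem for fields of cross-ratios}, Tokyo J. Math. \textbf{43} (2020), no.~1. Numbering as in arXiv:1807.00081.

\bibitem{saltman84} D.~J.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem{saltman90} D.~J.~Saltman, \emph{Multiplicative field invariants and the Brauer group}, J. Algebra \textbf{133} (1990), 533--544.

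\bibitem{stz} F.~Scavia, Yu.~Tschinkel and Z.~Zhang, \emph{Noether's problem for alternating groups}, arXiv:2612.15264.

\bibitem{swan} R.~G.~Swan, \emph{Invariant rational functions and a problem of Steenrod}, Invent. Math. \textbf{7} (1969), 148--158.

\bibitem{ty} M.~Tezuka and N.~Yagita, \emph{The image of the map from group cohomology to Galois cohomology}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4475--4503.

\bibitem{totaro} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem{tsunogai} H.~Tsunogai, \emph{Toward Noether's problem for the fields of cross-ratios}, Tokyo J. Math. \textbf{39} (2017), 901--922.

\bibitem{voevodsky} V.~Voevodsky, \emph{Motivic cohomology with $\bbZ/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

\end{thebibliography}

\end{document}
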